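\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Opp}{\operatorname{Opp}}
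\newcommand{\tr}{\operatorname{tr}}
\newcommand{\chp}{\operatorname{ch}}
\newcommand{\opp}{\mathrel{\mathrm{opp}}}
\newcommand{\ctr}{\rightsquigarrow}
\newcommand{\sem}{\mathrm{ss}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fj}{\mathfrak j}
\newcommand{\gl}{\mathfrak{gl}}

\title[Kazhdan constants for nearly minimal generating sets]
{Kazhdan constants for minimal and nearly minimal generating sets
of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma\leq\GL_n(K)$ be infinite and finitely generated, and let
$d(\Gamma)$ be its minimal number of generators. Gelander, Lubotzky
and Yao showed that $\Gamma$ has generating sets of at most
$d(\Gamma)+2$ elements with arbitrarily small Kazhdan constant, and
asked whether $d(\Gamma)$ elements suffice. We prove that
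$d(\Gamma)+1$ elements always suffice, over every field. We reach the
optimal number $d(\Gamma)$ when $d(\Gamma)\geq3n^2$, and for a large
class of neat groups, which contains all neat cocompact lattices with
$d(\Gamma)\geq3$. We also construct an infinite linear group with
property $(T)$ whose Kazhdan constant does not vary on a Nielsen class
of generating pairs.
\end{abstract}

\maketitle

\section{Introduction}

Consider a group $\Gamma$ with a finite generating set $S$, which need
not be closed under inversion. The associated Kazhdan constant is
\[
 \kappa(\Gamma,S)=\inf_{\pi}\ \inf_{\|\xi\|=1}\
 \max_{s\in S}\|\pi(s)\xi-\xi\|,
\]
where $\pi$ ranges over the unitary representations without nonzero
invariant vectors. It is positive exactly when $\Gamma$ has property
$(T)$; see \cite{BHV}. Let $d(\Gamma)$ be the least size of a
generating set. The dependence on $S$ is measured by
\[
 \kappa_{\leq d}(\Gamma)
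 =\inf_{\substack{\langle S\rangle=\Gamma\\ |S|\leq d}}\kappa(\Gamma,S)
 \quad\bigl(d\geq d(\Gamma)\bigr),
 \qquad
 \kappa_{\mathrm u}(\Gamma)=\inf_d\kappa_{\leq d}(\Gamma).
\]
The assertion $\kappa_{\leq d}(\Gamma)=0$ gets stronger as $d$
decreases, and $d=d(\Gamma)$ is the best one can hope for.

Gelander and \.{Z}uk \cite{GZ} found the first groups with property
$(T)$ and $\kappa_{\mathrm u}=0$. Osin \cite{Osin} proved vanishing for
infinite hyperbolic groups, whereas Osin and Sonkin \cite{OS} built
infinite groups with $\kappa_{\mathrm u}>0$. For infinite finitely
generated linear groups, Lubotzky and Yao \cite{LY} proved
$\kappa_{\mathrm u}=0$ using generating sets of unbounded size.
Yao \cite{Yao} then obtained $\kappa_{\leq2}(\SL_n(\Z))=0$ for
$n\geq3$, starting from explicit generating pairs. The strongest
general result that we know of is due to Gelander, Lubotzky and Yao
\cite{GLY}: every infinite finitely generated linear group satisfies
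$\kappa_{\leq d(\Gamma)+2}(\Gamma)=0$. They ask whether
$\kappa_{\leq d(\Gamma)}(\Gamma)=0$ for all such groups.

Our first result removes one of their two extra generators.

\begin{theorem}\label{thm:main}
Let $K$ be any field, and let $\Gamma\leq\GL_n(K)$ be infinite and
finitely generated. Then $\kappa_{\leq d(\Gamma)+1}(\Gamma)=0$.
\end{theorem}

In many cases the other one can be removed as well. Recall that a
subgroup of $\GL_n(\C)$ is \emph{neat} if the eigenvalues of each of
its elements generate a torsion-free subgroup of $\C^\times$. Every
finitely generated subgroup of $\GL_n(\C)$ has a neat subgroup of
finite index \cite[Theorem~6.11]{Rag}.

\begin{theorem}\label{thm:minimal}
Let $\Gamma\leq\GL_n(K)$ be infinite and finitely generated. Then
$\kappa_{\leq d(\Gamma)}(\Gamma)=0$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item The field $K$ is arbitrary and $d(\Gamma)\geq3n^2$.
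 \item $K=\C$, $\Gamma$ is neat, and some generating set of size
 $d(\Gamma)$ has a proper subset generating a nonsolvable group.
 \item $K=\C$, $\Gamma$ is neat, $d(\Gamma)\geq3$, and $\Gamma$ has no
 nontrivial unipotent element.
 \item $K=\C$, $\Gamma$ is neat, and $d(\Gamma)\geq2n$.
\end{enumerate}
\end{theorem}

Case (iii) covers the neat cocompact lattices with $d(\Gamma)\geq3$ in
linear semisimple Lie groups. Case (iv) covers the principal congruence
subgroups of $\SL_n(\Z)$ of level $q\geq3$, for $n\geq3$, since they
are neat and map onto $(\Z/q\Z)^{n^2-1}$.

We do not settle the question of \cite{GLY} in full. In particular,
Theorem~\ref{thm:minimal} gives nothing new for two-generator groups,
and it does not reprove the theorem of \cite{Yao}. The arguments of
\cite{Yao,GLY}, like ours, start from a generating tuple and apply
Nielsen transformations. The next result shows that this cannot
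succeed for an arbitrary generating pair.

\begin{theorem}\label{thm:rigid}
There are an infinite group $\Gamma\leq\GL_{72}(\Z)$ with property
$(T)$ and a Nielsen class of generating pairs of $\Gamma$ whose members
all have the same positive Kazhdan constant.
\end{theorem}

As in \cite{Yao,GLY}, small Kazhdan constants come from generating
sets $\{t\}\cup Y$ for which many consecutive conjugates $t^jYt^{-j}$
generate a free group. In \cite{GLY}, the contraction needed for
ping-pong is supplied by a Schottky pair adjoined to the generating
set. Here we make one of the given generators contracting and use it
to modify all the others. This is possible whenever one generator can
be omitted without changing the Zariski closure, which leads to
Theorem~\ref{thm:main} and Theorem~\ref{thm:minimal}(i). For neat
groups we do without such redundancy. The main new ingredient is a
description of the Zariski closure of a Nielsen orbit: at the level of
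characters, any $d-1$ entries of a generic $d$-tuple behave like
independent generic elements of a connected reductive group.

Section~\ref{sec:estimate} contains the quasi-regular estimate.
Sections~\ref{sec:flags} and~\ref{sec:criterion} set up the dynamics
and reduce the problem to finding admissible tuples. These are
constructed in Section~\ref{sec:redundant} in the redundant case, and
in Sections~\ref{sec:closure} and~\ref{sec:neat} in the neat case.
Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}, and
Section~\ref{sec:proofs} deduces the other two theorems. Two lemmas on
characteristic polynomials are deferred to the appendix.

\section{The quasi-regular estimate}\label{sec:estimate}

The following bound is \cite[Lemma~3.1]{GLY}, an extension of
\cite[Lemma~2.1]{Yao}. We include a short proof.

\begin{lemma}\label{lem:corridor}
Let $\Gamma=\langle t,Y\rangle$ with $Y$ finite, and let $m\geq1$. If
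$H=\langle t^jyt^{-j}:y\in Y,\ 0\leq j<m\rangle$ has infinite index in
$\Gamma$, then $\kappa(\Gamma,\{t\}\cup Y)\leq\sqrt{2/m}$.
\end{lemma}

\begin{proof}
The representation $\ell^2(H\backslash\Gamma)$ has no nonzero invariant
vector. The function $\xi=\sum_{j=0}^{m-1}\delta_{Ht^j}$ takes
nonnegative integer values with sum $m$, so $\|\xi\|^2\geq m$. It is
fixed by $Y$, because $Ht^jy=Ht^j$ for $0\leq j<m$. The element $t$
moves it by $\|\delta_{Ht^m}-\delta_H\|\leq\sqrt2$.
\end{proof}

\section{Contracting sequences and ping-pong}\label{sec:flags}

In this section $k$ is a local field and $V$ is a $k$-vector space with
$2\leq\dim V<\infty$.

\subsection{Flags and opposition}

A \emph{flag} is a pair $P=[v_P,\theta_P]=(kv_P,\ker\theta_P)$, where
$v_P\in V$ and $\theta_P\in V^*$ are nonzero and $\theta_P(v_P)=0$. The
flags form a compact space, on which $\PGL(V)$ acts by
$g[v,\theta]=[gv,\theta\circ g^{-1}]$. We call $P$ and $Q$
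\emph{opposite}, and write $P\opp Q$, if $\theta_P(v_Q)\neq0$ and
$\theta_Q(v_P)\neq0$. This relation is symmetric, invariant and open,
and no flag is opposite to itself. The set of flags opposite to $Q$ is
denoted by $\Opp(Q)$.

\subsection{Contracting sequences}

\begin{definition}
For a sequence $(g_N)$ in $\PGL(V)$ we write $g_N\ctr(P,Q)$ if
\[
 g_N\longrightarrow[v_P\otimes\theta_Q]
 \quad\text{and}\quad
 g_N^{-1}\longrightarrow[v_Q\otimes\theta_P]
 \qquad\text{in }\PP(\End V).
\]
\end{definition}

An element $g$ is \emph{biproximal} if, counting multiplicities, a lift
of $g$ has exactly one eigenvalue of largest modulus and exactly one of
smallest modulus. The two spectral projections are then proportional to
$v_{g^+}\otimes\theta_{g^-}$ and $v_{g^-}\otimes\theta_{g^+}$ for a
unique pair of opposite flags $g^+,g^-$, and $g^N\ctr(g^+,g^-)$.

Part (iii) below is a form of the sandwich lemma \cite[Lemma~5.2]{GLY}.

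\begin{lemma}\label{lem:calculus}
Suppose that $g_N\ctr(P,Q)$, and let $a,b\in\PGL(V)$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $g_N^{-1}\ctr(Q,P)$ and $ag_Nb^{-1}\ctr(aP,bQ)$.
 \item $g_N\to P$ uniformly on compact subsets of $\Opp(Q)$.
 \item If $h_N\ctr(P',Q')$ and $aP'\opp Q$, then $g_Nah_N\ctr(P,Q')$.
 \item If $P\opp Q$, then $g_N$ is biproximal for large $N$, with
 $g_N^+\to P$ and $g_N^-\to Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow directly from the definition. In (iii), the
limiting operators multiply to
$\theta_Q(av_{P'})\,v_P\otimes\theta_{Q'}$, and those of the inverses
multiply to $\theta_{P'}(a^{-1}v_Q)\,v_{Q'}\otimes\theta_P$. Both
products are nonzero because $aP'\opp Q$. In (iv), each of the two
limiting operators has rank one and nonzero trace. The claim follows
from the continuity of eigenvalues, and of the spectral projection at a
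simple eigenvalue.
\end{proof}

\begin{lemma}\label{lem:pingpong}
Let $r\geq2$, and suppose that $g_{i,N}\ctr(P_i,Q_i)$ for
$1\leq i\leq r$, where the $2r$ flags $P_i,Q_i$ are pairwise opposite.
Then $g_{1,N},\ldots,g_{r,N}$ freely generate a free group for all
large $N$.
\end{lemma}

\begin{proof}
Take compact neighborhoods of the $2r$ flags, so small that flags in
different neighborhoods are opposite. They are then disjoint. For large
$N$, the element $g_{i,N}$ maps every neighborhood except that of $Q_i$
into that of $P_i$, and $g_{i,N}^{-1}$ maps every neighborhood except
that of $P_i$ into that of $Q_i$. The ping-pong lemma applies.
\end{proof}

\subsection{Strongly irreducible groups}

A subgroup of $\PGL(V)$ is \emph{strongly irreducible} if all its
finite-index subgroups act irreducibly. We write $G^\circ$ for the
identity component of an algebraic group $G$.

\begin{lemma}\label{lem:generic-opp}
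Let $\Delta\leq\PGL(V)$ be strongly irreducible, with Zariski closure
$G$. For any flags $P,Q$, the condition $gP\opp Q$ defines a dense
Zariski open subset of $G$. In particular, finitely many such
conditions can be satisfied simultaneously by an element of $\Delta$.
\end{lemma}

\begin{proof}
The group $\Delta\cap G^\circ$ is irreducible. Hence neither
$\theta_Q(gv_P)$ nor $\theta_P(g^{-1}v_Q)$ vanishes identically on any
of its cosets in $\Delta$.
\end{proof}

We shall use \cite[Theorem~4.3]{BG} in the following form; see also
\cite[Theorem~7.6]{GG} and \cite[Proposition~2.2 and its proof]{GLY}.

\begin{theorem}[Breuillard--Gelander]\label{thm:BG}
Let $H$ be a linear algebraic group over a finitely generated field
$E$, with $H^\circ$ not solvable, and let $\Delta\leq H(E)$ be finitely
generated and Zariski dense. Then there are an embedding of $E$ in a
local field $k$ and an algebraic representation $H\to\PGL(V)$ over $k$,
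with $\dim V\geq2$, such that $H^\circ$ acts absolutely irreducibly and
some element of $\Delta$ is biproximal.
\end{theorem}

\section{Nielsen moves and an admissibility criterion}
\label{sec:criterion}

Generating $d$-tuples of $\Gamma$ correspond to epimorphisms
$F_d\to\Gamma$, and the orbits of $\Aut(F_d)$ on them are the
\emph{Nielsen classes}. We stay in the same class if we permute the
entries, or if we replace an entry $x$ by an element of $AxA$, where
$A$ is generated by the other entries. The Kazhdan constant of a tuple
is that of its set of entries.

\begin{definition}\label{def:admissible}
Let $d\geq3$ and $M\geq1$. Let $(t,x,y_1,\ldots,y_{d-2})$ generate
$\Gamma$, and put $A=\langle t,y_1,\ldots,y_{d-2}\rangle$. The tuple is
\emph{$M$-admissible} if there are a representation
$\Gamma\to\PGL(V)$ over a local field and flags $P,Q$ such that
\begin{enumerate}
 \item some sequence $x_N\in AxA$ satisfies $x_N\ctr(P,Q)$;
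 \item $y_iP\opp Q$ for $1\leq i\leq d-2$;
 \item the $2M$ flags $t^jP,t^jQ$, $0\leq j<M$, are pairwise opposite.
\end{enumerate}
\end{definition}

Unlike the conditions of the same name in \cite{Yao}, these involve no
commutator and only finitely many opposition relations.

\begin{proposition}\label{prop:criterion}
Suppose that a Nielsen class of $\Gamma$ contains an $M$-admissible
tuple for every $M$. Then the Kazhdan constant has infimum $0$ on this
class.
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ has property $(T)$. Fix $m\geq1$ and take a
$(d-1)m$-admissible tuple. Define
\[
 z_{0,N}=x_N,
 \qquad
 z_{i,N}=t^{im}x_Ny_ix_Nt^{-im}\quad(1\leq i\leq d-2).
\]
Replacing first $x$ and then each $y_i$, we see that
$(t,z_{0,N},\ldots,z_{d-2,N})$ lies in the given class. By (1), (2) and
Lemma~\ref{lem:calculus},
\[
 t^jz_{i,N}t^{-j}\ctr\bigl(t^{im+j}P,\ t^{im+j}Q\bigr)
 \qquad(0\leq i\leq d-2,\ 0\leq j<m).
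\]
The exponents $im+j$ are distinct and smaller than $(d-1)m$. By (3) and
Lemma~\ref{lem:pingpong}, for large $N$ the images of these elements
are free generators of a free group. The same therefore holds in
$\Gamma$. A nontrivial free group does not have property $(T)$, so this
subgroup has infinite index. By Lemma~\ref{lem:corridor}, the new tuple
has Kazhdan constant at most $\sqrt{2/m}$.
\end{proof}

\section{Zariski redundant tuples}\label{sec:redundant}

We call a generating $d$-tuple of $\Gamma$ \emph{Zariski redundant} if
there is a homomorphism from $\Gamma$ to a linear algebraic group $H$,
with $H^\circ$ not solvable, such that the images of some $d-1$ entries
generate a Zariski dense subgroup of $H$. This forces $d\geq3$. For
background on redundancy see \cite{Gel}.

\subsection{Construction of admissible tuples}

\begin{proposition}\label{prop:redundant}
The Nielsen class of a Zariski redundant tuple contains an
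$M$-admissible tuple for every $M$.
\end{proposition}

\begin{proof}
Order the tuple $(x_1,\ldots,x_d)$ so that
$A=\langle x_1,\ldots,x_{d-1}\rangle$ has dense image in $H$. Apply
Theorem~\ref{thm:BG} to this image, over a finitely generated field
containing the matrix entries of the image of $\Gamma$. We obtain a
representation $\Gamma\to\PGL(V)$, omitted from the notation, in which
$A$ and $\Gamma$ have the same Zariski closure $G$, the group $G^\circ$
is absolutely irreducible, and some $h\in A$ is biproximal.

\emph{Step 1: a biproximal generator.}
Let $D$ be the intersection of all subgroups of index at most $\dim V$
in $F_{d-1}$; it has finite index. Let $O$ be the set of $g\in G$ such
that lifts of the elements $w(g,x_2,\ldots,x_{d-1})$, $w\in D$, span the
full matrix algebra. This set is Zariski open, and $x_1\in O$ by
Burnside's theorem. The coset $Ax_d$ is Zariski dense in $G$. By
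Lemma~\ref{lem:generic-opp}, it contains an element $g_0\in O$ with
\[
 g_0h^+\opp h^-,
 \qquad
 g_0x_ih^+\opp h^-\quad(2\leq i\leq d-1).
\]
We have $h^Ng_0\ctr(h^+,g_0^{-1}h^-)$. By Lemma~\ref{lem:calculus}(iv),
for all large $N$ the element $g=h^Ng_0$ is biproximal and
\begin{equation}\label{eq:bridges}
 x_ig^+\opp g^-\qquad(2\leq i\leq d-1).
\end{equation}
For every $N_0\geq1$, the Zariski closure of $\{h^N:N\geq N_0\}$ is a
closed subsemigroup of $G$, hence a subgroup, and so it contains $1$.
Therefore $h^Ng_0\in O$ for infinitely many $N$. We fix a biproximal
$g\in Ax_d$ which lies in $O$ and satisfies \eqref{eq:bridges}.

We claim that $A'=\langle g,x_2,\ldots,x_{d-1}\rangle$ is strongly
irreducible. Let $A''$ be a normal subgroup of finite index, and pass
to preimages in $\GL(V)$. By Clifford's theorem, $V$ is a semisimple
$A''$-module whose isotypic components are permuted by $A'$. There are
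at most $\dim V$ components, so the image of $D$ preserves each of
them. As $g\in O$, there is only one. Some power of $g$ lies in $A''$
and has a simple eigenvalue, so the multiplicity is one. This proves
the claim.

\emph{Step 2: the element $t$.}
Put $P=g^+$ and $Q=g^-$. Lemma~\ref{lem:generic-opp} provides
$a,b,c\in A'$ such that $ax_1P\opp Q$, the flag $P'=bP$ is opposite to
$P$ and $Q$, and the flag $Q'=cQ$ is opposite to $P$, $Q$ and $P'$. By
Lemma~\ref{lem:calculus},
\[
 t_N=bg^Nax_1g^Nc^{-1}\ctr(P',Q'),
\]
and also $t_N^j\ctr(P',Q')$ for each fixed $j\geq1$. Hence $t_N^jP$ and
$t_N^jQ$ tend to $P'$. Fix $t=t_N$ with $N$ so large that these flags
are opposite to both $P$ and $Q$ for $1\leq j<M$.

Since $g\in Ax_d$ and $t\in A'x_1A'$, the tuple
$(t,x_2,\ldots,x_{d-1},g)$ lies in the original Nielsen class. We check
Definition~\ref{def:admissible} with $x=x_2$. By \eqref{eq:bridges},
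the sequence $g^Nx_2g^N$ satisfies (1). Condition (2) follows from
\eqref{eq:bridges} and $gP=P$. Condition (3) holds by the choice of
$t$.
\end{proof}

\subsection{Long tuples}

Over $\C$, redundancy of sufficiently long tuples is known; see
\cite[Theorem~4.3]{CDM} and \cite{CV}. The following version holds in
every characteristic.

\begin{lemma}\label{lem:long}
Let $\Gamma\leq\GL_n(K)$ be infinite with property $(T)$. Every
generating tuple of length $d\geq3n^2$ is Zariski redundant.
\end{lemma}

\begin{proof}
Let $\varphi$ be the semisimplification of the given representation
over $\overline K$, and let $G$ be the Zariski closure of
$\varphi(\Gamma)$. Then $G^\circ$ is reductive. It is semisimple, since
finite-index subgroups of $\Gamma$ have finite abelianization. It is
nontrivial, since $\ker\varphi$ is nilpotent and $\Gamma$ is not
amenable.

Only finitely many roots of unity have degree at most $n$ over a given
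finitely generated field, whereas the characteristic polynomial takes
infinitely many values on $G$. Thus some element of $\varphi(\Gamma)$
has an eigenvalue of infinite order. By \cite[Lemma~4.1]{Tits}, we may
embed $\varphi(\Gamma)$ in $\GL_n(k)$, with $k$ local, so that this
eigenvalue has modulus different from $1$. All determinants are roots
of unity. Consequently $\Gamma$ has no fixed point in the symmetric
space or building of $\PGL_n(k)$, which has dimension at most $n^2-1$.
By Helly's theorem, finitely many closed convex subsets of this space
have a common point as soon as any $n^2$ of them do; see \cite{Farb}.
Applying this to the fixed sets of the generators, we find a set $S$ of
at most $n^2$ generators without a common fixed point. In particular,
$\varphi(\langle S\rangle)$ is infinite.

Let $N$ be the identity component of the Zariski closure of
$\varphi(\langle S\rangle)$. If some generator does not normalize $N$,
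adding it to $S$ increases $\dim N$. After at most $n^2-2$ additions,
$N$ is a nontrivial connected normal subgroup of $G$, and so it is
semisimple. Put $H=G/Z_G(N)$. Then $H^\circ$ is the image of $N$, and
$H/H^\circ$ embeds in the automorphism group of the Dynkin diagram of
$N$, which has order at most $(n-1)!$. After at most
$\log_2((n-1)!)<n^2$ further additions, $\langle S\rangle$ has dense
image in $H$. At this point $|S|<3n^2\leq d$.
\end{proof}

\section{The Zariski closure of a neat Nielsen orbit}
\label{sec:closure}

In this section $F$ is free of rank $d\geq3$ and
$\rho\colon F\to\GL_n(\C)$ has neat image. Closures are Zariski
closures. The closure of a neat group is connected, because this is
true for each of its cyclic subgroups.

\subsection{Generic points}

A \emph{transvection} is an automorphism of $F$ which, in some basis
$(f_1,\ldots,f_d)$, replaces one $f_i$ by $f_jf_i$ with $j\neq i$ and
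fixes the other basis elements. Let $\mathcal O$ be the orbit of $\rho$
under the group generated by all transvections. Let $X$ be its closure
in $\Hom(F,\GL_n(\C))$. Fix a countable algebraically closed field
$K_0\subset\C$ containing the matrix entries of $\rho(F)$. Then $X$ is
defined over $K_0$. A complex point of an irreducible $K_0$-variety is
\emph{generic} if it lies on no proper closed $K_0$-subvariety. Generic
points exist and are smooth.

\begin{lemma}\label{lem:X}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item Let $\sigma\in X$, and let $(f_1,\ldots,f_d)$ be a basis of $F$.
 Multiplying $\sigma(f_i)$ on the left by an element of the closure of
 $\langle\sigma(f_j):j\neq i\rangle$ gives a point of $X$.
 \item $X$ is irreducible.
 \item Every generic point of $X$ has neat image.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $X$ is closed and invariant under transvections.

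Let $X_0$ be an irreducible component and $\alpha$ a transvection. The
points $\sigma\in\mathcal O\cap X_0$ lying on no other component are
dense in $X_0$. For such a point, the closure of
$\{\sigma\alpha^m:m\in\Z\}$ is irreducible by neatness, so it lies in
$X_0$. Thus $X_0$ is invariant under all transvections and meets
$\mathcal O$, which proves (ii).

Let $\sigma$ be generic and $w\in F$. Evaluation at $\sigma$ embeds
$K_0[X]$ in $\C$, and the eigenvalues of $\sigma(w)^{\pm1}$ generate an
integral extension of this subring. Evaluation at $\rho$ extends to a
$K_0$-homomorphism from that extension to $K_0$. It takes eigenvalues
of $\sigma(w)$ to eigenvalues of $\rho(w)$ and fixes roots of unity.
This proves (iii).
\end{proof}

\subsection{Restriction to a free factor}

Write $F=B*\langle z\rangle$, and fix a basis $f_1,\ldots,f_{d-1}$ of
$B$. Let $\chi$ be the map from $\Hom(B,\GL_n(\C))$ to its character
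variety, whose coordinate ring is generated by the traces of the
elements of $B$ \cite{Procesi}. Let $\cN$ be the closure of
$\{\chi(\sigma|_B):\sigma\in X\}$.

\begin{proposition}\label{prop:generic}
There is a connected reductive group $R\leq\GL_n(\C)$ such that $\cN$
is the closure of $\chi(\Hom(B,R))$.
\end{proposition}

For the rest of the section, fix a generic point $\sigma\in X$. Let $L$
be the closure of $\sigma(B)$; it is connected. Let $R$ be a Levi
subgroup of $L$ and put $R'=[R,R]$. Denote the Lie algebras by
$\fl,\fr,\fr'$. Let $\tau\colon B\to R$ be the projection of
$\sigma|_B$. It has dense image, and $\chi(\tau)=\chi(\sigma|_B)$ is a
generic point of $\cN$.

We identify the tangent vector of a curve $\sigma_s$ through $\sigma$
with the cocycle $c(w)=\dot\sigma_0(w)\sigma(w)^{-1}\in\gl_n$, and
similarly at $\tau$. The vector $d\chi(c)$ is then given by the numbers
$\tr(c(b)\sigma(b))$, $b\in B$. Orthogonality in $\gl_n$ refers to the
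form $\tr(uv)$.

Write $\chp(g)$ for the characteristic polynomial of $g$, and $g_\sem$
for its semisimple part. Every torus $T\leq\GL_n(\C)$ is conjugate to a
diagonal one, so $\chp(T)$ is closed in $\chp(\GL_n(\C))$ and is
defined over $\Q$. Since $\sigma$ is generic, for $w\in F$ we get
\begin{equation}\label{eq:spectra}
 \chp(\sigma(w))\in\chp(T)
 \quad\Longrightarrow\quad
 \chp(\sigma'(w))\in\chp(T)\ \text{ for all }\sigma'\in X.
\end{equation}
Let $T_w$ be the closure of $\langle\sigma(w)_\sem\rangle$. It is a
torus contained in the closure of $\langle\sigma(w)\rangle$. Let
$\ft_w$ be its Lie algebra, and set
\[
 \fm=\sum_{w\in BzB}\ft_w\subset\gl_n.
\]
The double coset $BzB$ is stable under conjugation by $B$, so $\fm$ is
an $L$-submodule.

\begin{lemma}\label{lem:cocycles}
Every cocycle $B\to\fm$ is the restriction of a tangent vector to $X$
at $\sigma$.
\end{lemma}

\begin{proof}
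For $w\in BzB$, the tuple $(f_1,\ldots,f_{d-1},w)$ is a basis of $F$.
By Lemma~\ref{lem:X}(i), we may multiply $\sigma(f_i)$ by $\exp(su)$,
with $u\in\ft_w$, without leaving $X$. The tangent vector of this curve
takes the value $u$ at $f_i$ and $0$ at the other $f_j$. Such cocycles
span the space of cocycles $B\to\fm$.
\end{proof}

\begin{lemma}\label{lem:pairing}
One has $\fr'\subset\fm+\fl^\perp$.
\end{lemma}

\begin{proof}
The space $\fj=\fl\cap\fm^\perp$ is an ideal of $\fl$, and
$\fj^\perp=\fm+\fl^\perp$. The solvable radical of $\fl$ is orthogonal
to $[\fl,\fl]$. It therefore suffices to show that $\fj$ is solvable.

Let $u\in\fj$, $b\in B$ and $g=\sigma(bz)$. By Lemma~\ref{lem:X}(i) and
\eqref{eq:spectra}, we have $\chp(\exp(su)g)\in\chp(T_{bz})$ for all
$s$. Since $u\perp\ft_{bz}$, Lemma~\ref{lem:eigen} gives $\tr(ug^j)=0$
for $j\geq1$. As $\sigma(B)$ is dense in $L$,
\[
 \tr\bigl(u\,(l\sigma(z))^j\bigr)=0
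 \qquad(u\in\fj,\ l\in L,\ j\geq1).
\]
If $\fj$ were not solvable, it would contain the Lie algebra of the
image of a nontrivial algebraic homomorphism $\phi\colon\SL_2(\C)\to L$.
The functions $a\mapsto\tr((\phi(a)\sigma(z))^j)$ would then have zero
differential, and hence be constant. This contradicts
Lemma~\ref{lem:coset}.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $c'\colon B\to\fr$ be a cocycle for $\tau$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If $c'$ has values in $\fr'$, then $d\chi(c')$ is tangent to
 $\cN$.
 \item If $d\chi(c')=0$, then $c'$ is a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c_1\colon B\to\fl$ be the cocycle for $\sigma$ with
$c_1(f_i)=c'(f_i)$. The trace on $L$ factors through $R$, so
$d\chi(c_1)=d\chi(c')$. By Lemma~\ref{lem:pairing}, there is a cocycle
$c\colon B\to\fm$ such that $\delta=c-c_1$ takes values in $\fl^\perp$
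on the basis, and hence on all of $B$. By Lemma~\ref{lem:cocycles},
$d\chi(c)$ is tangent to $\cN$. It remains to show that
\begin{equation}\label{eq:delta}
 \tr(\delta(b)\sigma(b))=0\qquad(b\in B).
\end{equation}

Let $T$ be a maximal torus of $L$. The cocycle $c$ comes from a
holomorphic curve in $X$, and $c_1$ from one in $\Hom(B,L)$. Along
either curve, the characteristic polynomial of the image of $b$ stays
in $\chp(T)$; for the first curve this is \eqref{eq:spectra}. Let
$T^*$ be as in Lemma~\ref{lem:eigen}. There is a dense open set
$L^*\subset L$ of elements whose semisimple part is $L$-conjugate into
$T^*$. The vectors $c(b)$ and $c_1(b)$ have the same orthogonal
projection to the Lie algebra of any torus of $L$. Thus
Lemma~\ref{lem:eigen} proves \eqref{eq:delta} when $\sigma(b)\in L^*$.

The closure of $\{(\delta(b),\sigma(b)):b\in B\}$ in $\gl_n\rtimes L$
is an extension of $L$ by a vector group, so it is irreducible. The
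function $(u,l)\mapsto\tr(ul)$ vanishes on a dense subset of it, and
therefore on all of it. This proves \eqref{eq:delta}.

(ii) Let $\widetilde R$ be the closure of $\{(c'(b),\tau(b)):b\in B\}$
in $\fr\rtimes R$. It maps onto $R$, and $\tr(ul)$ vanishes on it. If
$(v,1)\in\widetilde R$, then $\tr(vl)=0$ for all $l\in R$, so
$v\perp\fr$. The trace form is nondegenerate on the Lie algebra of a
reductive algebraic group, so $v=0$. Hence $\widetilde R$ is a Levi
subgroup of $\fr\rtimes R$. It is conjugate to $R$ by an element of
$\fr$, which means that $c'$ is a coboundary.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:generic}}

\begin{proof}
The connected reductive group $R$ is conjugate to a group defined over
$K_0$. This gives $R$ a $K_0$-structure for which the trace is defined
over $K_0$. Since $\chi(\tau)$ is generic in $\cN$, the closure of
$\chi(\Hom(B,R))$ contains $\cN$. Let $Z$ be the preimage of $\cN$ in
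$\Hom(B,R)=R^{d-1}$. We must prove that $Z=R^{d-1}$.

Let $Z_0\subset Z$ be the smallest closed $K_0$-subvariety containing
the $R$-conjugacy class of $\tau$. It is irreducible, and
$\tau'=r\tau r^{-1}$ is a generic point of it when $r\in R$ is generic
over $K_0(\tau)$. The map $Z_0\to\cN$ is dominant, so its differential
at $\tau'$ is surjective. The tangent space of $Z_0$ at $\tau'$
contains the coboundaries. By Lemma~\ref{lem:tangent}(ii), it is
therefore the full preimage of the tangent space of $\cN$. By
Lemma~\ref{lem:tangent}(i), it contains every cocycle with values in
$\fr'$. So the vector fields generating left translation by
$(R')^{d-1}$ are tangent to $Z_0$ at a generic point. They are spanned
by fields defined over $K_0$, and hence preserve the ideal of $Z_0$.
It follows that $(R')^{d-1}\tau\subset Z$.

Let $S$ be the torus $R/R'$, and let $Z'\subset S^{d-1}$ consist of the
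points whose entire fiber lies in $Z$. This set is closed, and it is
invariant under the transvections of $B$, since they extend to $F$. It
contains the image $(s_1,\ldots,s_{d-1})$ of $\tau$, whose entries
generate a dense subgroup of $S$. The closure $S_1$ of
$\langle s_2,\ldots,s_{d-1}\rangle$ is connected by neatness, and no
nontrivial character of $S$ is identically $1$ on $s_1S_1$. There are
only countably many characters, so some $s\in s_1S_1$ generates a dense
subgroup of $S$. Using transvections and taking closures, we find in
turn that $Z'$ contains $(s,s_2,\ldots,s_{d-1})$, then
$\{s\}\times S^{d-2}$, and then every tuple whose second entry
generates a dense subgroup. Hence $Z'=S^{d-1}$, and $Z=R^{d-1}$.
\end{proof}

\section{Admissible tuples in neat groups}\label{sec:neat}

\begin{proposition}\label{prop:neat}
Let $(x_1,\ldots,x_d)$ generate a neat group $\Gamma\leq\GL_n(\C)$, and
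suppose that $\langle x_1,\ldots,x_{d-1}\rangle$ is not solvable. Then
the Nielsen class of this tuple contains an $M$-admissible tuple for
every $M$.
\end{proposition}

The hypothesis forces $d\geq3$. We apply Section~\ref{sec:closure} to
the homomorphism $\rho(e_i)=x_i$, where $e_1,\ldots,e_d$ is a basis of
$F$.

\subsection{A tuple in general position}

\begin{lemma}\label{lem:position}
The Nielsen class contains a tuple $(t,y_1,\ldots,y_{d-2},x)$ with the
following properties, where $A=\langle t,y_1,\ldots,y_{d-2}\rangle$ and
$W$ ranges over the exterior powers of $\C^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $A$ is not solvable.
 \item No element of $A$ has more distinct eigenvalues on $W$ than $t$.
 \item If $p\in\End W$ is the spectral projection of $t$ at a simple
 eigenvalue, then $\tr(px)\neq0$ and $\tr(px^{-1})\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit $\mathcal O$ is dense in the irreducible variety $X$. It is
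enough to show that each property holds on a nonempty open subset of
$X$. Property (i) holds at $\rho$, and it is open because solvable
subgroups of $\GL_n(\C)$ have bounded derived length.

For (ii), apply Proposition~\ref{prop:generic} to
$B=\langle e_1,\ldots,e_{d-1}\rangle$. For $b\in B$, the number of
distinct eigenvalues of the image of $b$ on $W$ is a lower
semicontinuous function of the character. On $\cN$ it is therefore at
most the number of distinct weights of $R$ on $W$. For $b=e_1$,
equality holds on a nonempty open subset of $\cN$.

For (iii), take $B=\langle e_1,e_3,\ldots,e_d\rangle$. The property is
constructible. It depends only on the character of $B$, because $p$ is
a polynomial in $t$ determined by the eigenvalues of $t$. Once the
image of $e_1$ in $R$ is fixed, it is an open condition on the image of
$e_d$, and the identity satisfies it. As $R$ is connected, the property
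holds on a dense subset of $\Hom(B,R)$, and hence on a nonempty open
subset of $\cN$.
\end{proof}

Fix such a tuple. From now on $L$ is the closure of $A$, which is
connected. Choose a maximal torus $T$ of $L$ containing $t_\sem$ and a
Levi subgroup $R\supset T$. Choose a Borel subgroup of $R$ containing
$T$, and let $w_0$ be the longest element of the Weyl group.

On a dense open subset of $L$, the number of distinct eigenvalues on
$W$ equals the number of distinct weights. So (ii) says that distinct
weights of $T$ on $W$ take distinct values at $t_\sem$. Each root
$\alpha$ of $R$ is a difference of two weights on $\C^n$. Thus
$\alpha(t_\sem)\neq1$, and neatness gives
\begin{equation}\label{eq:regular}
 \alpha(t_\sem)^j\neq1\qquad(j\neq0).
\end{equation}
In particular, the projection of $t$ to $R$ is $t_\sem$.

By (i), $R$ has a root $\alpha$. Take a finitely generated subfield of
$\C$ over which $\Gamma,L,R,T$ are defined and $T$ is split. By
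\cite[Lemma~4.1]{Tits}, it embeds in a local field $k$ with
$|\alpha(t_\sem)|\neq1$. Extend this embedding to an isomorphism
$\C\cong\overline k$. We use flags and opposition over $\overline k$ as
well as over $k$.

\subsection{A biproximal element}

The first half of the next proof is the usual argument for the
convexity of Benoist's limit cone \cite{Benoist}.

\begin{lemma}\label{lem:biproximal}
There are an exterior power $W$, a weight $\omega\neq w_0\omega$ of
multiplicity one on $W$, and an element $h\in A$ biproximal on $W$,
with the following property. Let $\xi=[v,\theta]$, where $v\in W$ has
weight $\omega$ and $\theta\in W^*$ has weight $-w_0\omega$. Then $\xi$
is fixed by the Borel subgroup of $R$, and $h^+,h^-\in L\xi$.
\end{lemma}

\begin{proof}
For $g\in L$, conjugate $g_\sem$ into $T$ in such a way that the
functional $\mu\mapsto\log|\mu(g_\sem)|$ on characters of $T$ is
dominant. Call this real coweight $\lambda(g)$. On the irreducible
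$R$-module with highest weight $\mu$, the spectral radius of $g$ is
$\exp\mu(\lambda(g))$. Put
\[
 \nu=\lambda(t)+\lambda(t^{-1})=\lambda(t)-w_0\lambda(t).
\]
Then $\nu$ is dominant and $w_0\nu=-\nu$. Also $\nu\neq0$, by the
choice of $k$.

Take finitely many irreducible $R$-modules, defined over $k$, whose
highest weights span a finite-index subgroup of the character group of
$T$. On each of them $t$ is diagonalizable. Let $\beta_+$ and $\beta_-$
be eigenvalues of largest and smallest modulus. Along a common
subsequence, $(t/\beta_+)^N$ and $(t/\beta_-)^{-N}$ converge to nonzero
operators $p_+$ and $p_-$. By Burnside's theorem, $\tr(p_+ap_-a')$ is a
nonzero function of $(a,a')\in L^2$. Choose $a,a'\in A$ for which it is
nonzero on all the chosen modules, and put $h_N=t^Nat^{-N}a'$. On each
module the spectral radius of $h_N$ is comparable to
$|\beta_+/\beta_-|^N$. Hence $\lambda(h_N)/N\to\nu$ along the
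subsequence.

Suppose that $r$ weights of $\C^n$, counted with multiplicity, are
positive on $\nu$. Then $0<r<n$. Let $\omega$ be their sum, and put
$W=\wedge^r\C^n$. The weight $\omega$ has multiplicity one and is the
only weight of $W$ maximal on $\nu$. Since $w_0\nu=-\nu$, the only
minimal one is $w_0\omega$. As $\nu$ is dominant, $v$ and $\theta$ are
highest weight vectors. For large $N$ in the subsequence,
$\lambda(h_N)$ has the same unique maximal and minimal weights. So
$h=h_N$ is biproximal, and $(h^+,h^-)=(l\xi,lw_0\xi)$ for some
$l\in L$.
\end{proof}

\subsection{The opposition conditions}

Let $\cF=L\xi$. This is an irreducible variety, in which $Ah^+$ and
$Ah^-$ are dense.

\begin{lemma}\label{lem:opposition}
Each of the following conditions defines a nonempty Zariski open set of
pairs $(P,Q)\in\cF^2$:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $lP\opp Q$, for a given $l\in L$;
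 \item $xP\opp Q$;
 \item $t^jP\opp P$ and $t^jQ\opp Q$, for a given $j\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Openness is clear. Since $\xi\opp w_0\xi$, the pair
$(l^{-1}\xi,w_0\xi)$ satisfies (i).

The projections $p$ and $p'$ onto the weight spaces of $\omega$ and
$w_0\omega$ are spectral projections of $t$ at simple eigenvalues. The
relation $x\xi\opp w_0\xi$ says that $\tr(px)\neq0$ and
$\tr(p'x^{-1})\neq0$. It holds by Lemma~\ref{lem:position}(iii), which
proves (ii).

For (iii), decompose $W$ into irreducible $R$-modules whose partial
sums form a composition series for $L$. The weights $\omega$ and
$w_0\omega$ occur in the same summand. This summand contains $v$, and
$\theta$ vanishes on all the others. Hence $\theta(lv)$ depends only on
the projection of $l\in L$ to $R$. Likewise, the relation
$l\xi\opp l'\xi$ depends only on the projections of $l$ and $l'$. We
may thus replace $t^j$ by $s=t_\sem^j$.

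Let $U^-$ be the unipotent radical of the opposite Borel subgroup of
$R$. The orbit $U^-\xi$ is dense in $R\xi$, so $u_1\xi\opp\xi$ for some
$u_1\in U^-$. By \eqref{eq:regular}, $s$ centralizes no nontrivial
element of $U^-$. Therefore $u_1=u^{-1}sus^{-1}$ for some $u\in U^-$
\cite[Proposition~9.3]{Borel}. Then $su\xi=uu_1\xi$ is opposite to
$u\xi$, and we take $P=Q=u\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neat}]
Fix $M$. By Lemma~\ref{lem:opposition}(i) and (iii), there are
$b,b'\in A$ such that $P=bh^+$ and $Q=b'h^-$ satisfy conditions (2) and
(3) of Definition~\ref{def:admissible}. These flags are defined over
$k$. By Lemma~\ref{lem:opposition}(ii), there are $a,a'\in A$ with
$a'xah^+\opp h^-$. Lemma~\ref{lem:calculus} gives
\[
 bh^Na'xah^N(b')^{-1}\ctr(P,Q),
\]
which is condition (1). So $(t,x,y_1,\ldots,y_{d-2})$ is
$M$-admissible.
\end{proof}

\section{A Nielsen class with a single Kazhdan constant}
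\label{sec:rigid}

Let $B_4$ be the braid group with standard generators
$\sigma_1,\sigma_2,\sigma_3$. Put $a=\sigma_1\sigma_3^{-1}$ and
$b=\sigma_2a\sigma_2^{-1}$. Then $F=\langle a,b\rangle$ is a free
normal subgroup of rank two. Conjugation maps $B_4$ onto the group
$\Aut^+(F)$ of automorphisms with determinant $1$ on the abelianization
\cite{DFG}. Chen, Lubotzky and Tiep \cite{CLT} used this fact to obtain
characteristic quotients of $F$ from representations of $B_4$. We apply
their idea to an induced representation.

\begin{lemma}\label{lem:subdirect}
A subgroup of $\SL_3(\Z)^r$ whose projection to each factor has finite
index has property $(T)$.
\end{lemma}

\begin{proof}
We use induction on $r$. The kernel of the projection to the first
$r-1$ factors is a normal subgroup of a finite-index subgroup of
$\SL_3(\Z)$. By the normal subgroup theorem \cite[Chapter~IV]{Margulis},
it is finite or of finite index. In both cases it has property $(T)$,
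and this property is closed under extensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $P_n$ denote the pure braid group. The group $P_3/Z(P_3)$ is free
on the images of $\sigma_1^2$ and $\sigma_2^2$. The unipotent Jordan
block $U$ and its transpose generate $\SL_3(\Z)$ \cite{GT}. Forgetting
the last strand, we obtain an epimorphism
\[
 \psi\colon P_4\longrightarrow P_3/Z(P_3)\longrightarrow\SL_3(\Z),
 \qquad
 \psi(\sigma_1^2)=U,\quad\psi(\sigma_3^2)=1.
\]
Let $\Psi\colon B_4\to\GL_{72}(\Z)$ be the induced representation, and
put $\Gamma=\Psi(F)$.

The group $F_0=F\cap P_4$ has finite index in $F$ and is normal in
$B_4$. It acts by block diagonal matrices, with image $\psi(F_0)$ in
each of the $24$ blocks. This image is normal in $\SL_3(\Z)$ and
contains $\psi(a^2)=U$, so it has finite index. By
Lemma~\ref{lem:subdirect}, $\Psi(F_0)$ is an infinite group with
property $(T)$. The same then holds for $\Gamma$.

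Each $\alpha\in\Aut^+(F)$ is conjugation by a braid, so it descends to
an automorphism of $\Gamma$. Hence the pairs
$(\Psi\alpha(a),\Psi\alpha(b))$ all have the same Kazhdan constant.
Every other pair in the Nielsen class arises from one of these by
inverting an entry, which does not change the constant.
\end{proof}

For $d\geq3$, the same phenomenon would occur if some complex linear
representation of $\Aut(F_d)$ mapped the inner automorphisms onto an
infinite group with property $(T)$. A conjecture of Formanek--Zelmanov
and Lubotzky predicts that this image is always virtually solvable
\cite[Conjecture~5.1]{Gel}. Proving vanishing on every Nielsen class
with $d\geq3$ would therefore settle a case of that conjecture.

\section{Proofs of the main theorems}\label{sec:proofs}

If $\Gamma$ does not have property $(T)$, all its Kazhdan constants
vanish. We therefore assume that it does. Being infinite, $\Gamma$ is
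then not virtually solvable. Put $d=d(\Gamma)$, and let
$(x_1,\ldots,x_d)$ be a generating tuple.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tuple $(x_1,\ldots,x_d,1)$ is Zariski redundant, with $H$ the
Zariski closure of $\Gamma$. Apply Propositions~\ref{prop:redundant}
and~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Case (i) follows from Lemma~\ref{lem:long} and
Propositions~\ref{prop:redundant} and~\ref{prop:criterion}. Case (ii)
follows from Propositions~\ref{prop:neat} and~\ref{prop:criterion}.

We reduce the other two cases to (ii). Suppose that any $d-1$ of the
$x_i$ generate a solvable group. These groups have connected Zariski
closure, so they are triangularizable by the Lie--Kolchin theorem.

In case (iii), each commutator $[x_i,x_j]$ is then unipotent, and hence
trivial. So $\Gamma$ is abelian, a contradiction.

In case (iv), the nonsolvable group $\Gamma$ has a composition factor
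on $\C^n$ of some dimension $r\geq2$. The images of the $x_i$ generate
the algebra $M_r(\C)$. Every generating set of this algebra has a
generating subset with at most $2r-1$ elements \cite[Theorem~1.1]{BF}.
Since $2r-1\leq d-1$, this contradicts triangularizability.
\end{proof}

\appendix

\section{Two lemmas on characteristic polynomials}

Let $T\leq\GL_n(\C)$ be a torus with Lie algebra $\ft$. The trace form
is positive definite on the cocharacter lattice, so it is nondegenerate
on $\ft$. We write $u_\ft$ for the orthogonal projection of $u\in\gl_n$
to $\ft$.

\begin{lemma}\label{lem:eigen}
There is a dense Zariski open set $T^*\subset T$, containing every
element that generates a Zariski dense subgroup, with the following
property. Let $g(s)$ be a holomorphic curve in $\GL_n(\C)$ with
$\chp(g(s))\in\chp(T)$. Put $g=g(0)$ and $u=\dot g(0)g^{-1}$. If
$g_\sem\in T^*$, then $\tr(ug^j)=\tr(u_\ft g^j)$ for all $j\geq1$.
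\end{lemma}

\begin{proof}
We may assume that $T$ is diagonal. Let $T^*$ consist of the $a\in T$
such that distinct weights of $T$ on $\C^n$ take distinct values at
$a$, and every coordinate permutation taking $a$ into $T$ preserves
$T$. This set is open and dense, and it contains the required elements.

The map $\chp|_T$ is finite. It is an immersion at each $a\in T^*$, by
the Vandermonde determinant. Its fiber through $a$ is a single orbit of
the permutations preserving $T$. So it maps a small analytic
neighborhood of $a$ biholomorphically onto a neighborhood of $\chp(a)$
in $\chp(T)$. Hence, for small $s$, there is a holomorphic curve $a(s)$
in $T$ with $a(0)=g_\sem$ and $\chp(a(s))=\chp(g(s))$.

Put $u'=\dot a(0)g_\sem^{-1}\in\ft$. The weight spaces of $T$ are the
generalized eigenspaces of $g$. Differentiating
$\tr(g(s)^j)=\tr(a(s)^j)$ therefore gives
\[
 \tr(ug^j)=\tr(u'g_\sem^j)=\tr(u'g^j)\qquad(j\geq1).
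\]
The span of the positive powers of $g$ contains the spectral
projections of $g$, and hence $\ft$. So $u-u'\perp\ft$, that is,
$u'=u_\ft$.
\end{proof}

Cosets on which the characteristic polynomial is constant are studied
by Avni and Gelander \cite{AG}. We claim no novelty for the next lemma,
and give a topological proof for completeness.

\begin{lemma}\label{lem:coset}
Let $\phi\colon\SL_2(\C)\to\GL_n(\C)$ be a nontrivial algebraic
representation, and let $g\in\GL_n(\C)$. Then $\chp(\phi(a)g)$ is not a
constant function of $a$.
\end{lemma}

\begin{proof}
Otherwise all the matrices $\phi(a)g$ have the same finite spectrum.
Choose a branch of the logarithm near it. By the holomorphic functional
calculus, $\exp(s\log(\phi(a)g))$, $0\leq s\leq1$, is a homotopy from a
constant map to $a\mapsto\phi(a)g$. So $\phi$ is null-homotopic. But the
induced map $\pi_3(\SL_2(\C))\to\pi_3(\GL_n(\C))$ of infinite cyclic
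groups is multiplication by the Dynkin index of $\phi$, which is
positive.
\end{proof}

\end{document}
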